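# A distributive algebraic lattice that is not the congruence lattice of any stable semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a distributive algebraic lattice with $\aleph_2$ compact elements that is not the congruence lattice of any stable semigroup, or of any semigroup with zero. Indeed, a semigroup with this congruence lattice must be simple, and must have a homomorphic image containing the bicyclic monoid. This settles the representation problem for distributive algebraic lattices, in the negative, for the classes of locally finite, periodic, group-bound and stable semigroups. For each of these classes the bound $\aleph_2$ is optimal. The main step extends Wehrung's solution of Dilworth's Congruence Lattice Problem from semilattices with a top element to arbitrary associative operations with zero. The problem for unrestricted semigroups is not settled here.

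## 1 Introduction

Grätzer and Schmidt proved in 1963 that every algebraic lattice is the congruence lattice of some algebra [3]. The situation changes when the operations are restricted. Freese, Lampe and Taylor showed that finitely many operations do not always suffice [2], and Taylor found a countable algebraic lattice that is not the congruence lattice of a semigroup [13]. On the other hand, Lampe showed that one binary operation is enough whenever the top element is compact [5].

The distributive case is more delicate, and it leads to the following question for each class $\mathcal K$ of algebras:

> Is every distributive algebraic lattice isomorphic to the congruence lattice of a member of $\mathcal K$?

When $\mathcal K$ is the class of lattices, this is Dilworth's Congruence Lattice Problem. Wehrung answered it negatively [14], and Růžička reduced the size of the counterexample to $\aleph_2$ compact elements [11]. Their arguments apply to any algebra with a compatible semilattice operation that has a top element. Růžička, Tůma and Wehrung gave a negative answer for groups, and more generally for algebras with permuting congruences [12]. They also showed that every distributive algebraic lattice with at most $\aleph_1$ compact elements is represented by a locally finite group.

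For semigroups, a number of positive results are known. Popovich and Repnitskii represented every distributive algebraic lattice whose compact elements form a lattice with a top [10]. Popovich showed that these lattices can be represented without idempotents [7], and also represented all distributive algebraic spatial lattices [8]. The negative results above do not apply to the usual broad classes of semigroups. For example, a periodic semigroup need not have permuting congruences or a compatible semilattice operation, and its congruence lattice can be a full partition lattice.

In this article we answer the question negatively for all of the following classes at once:

- semigroups with zero;
- left or right stable semigroups, and semigroups with a minimal one-sided ideal;
- group-bound semigroups, including the periodic, locally finite and completely regular ones;
- all varieties of semigroups that do not contain the bicyclic monoid.

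We construct a single lattice $\Lambda$, and show that a semigroup with congruence lattice $\Lambda$ must be simple and have an image containing the bicyclic monoid. We do not decide whether such a semigroup exists, so the question for the class of all semigroups is left open.

The proof builds on the method of [14]. Wehrung's Erosion Lemma compares joins $p\vee q\vee z$ as $z$ runs along a chain. It relies on the fact that such a join can be computed from either $p\vee z$ or $q\vee z$, and the subsequent induction uses idempotence. Our starting point is that a product $pzq$ can likewise be computed from either $pz$ or $zq$. This needs only associativity, and it leads to an induction that forces every element of a suitable semigroup with zero to be nilpotent. We then stack countably many copies of the underlying semilattice, so that the obstruction survives in every non-trivial quotient, including every non-trivial Rees quotient.

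Section 2 collects background material. Section 3 defines our lattices, states the main results (Theorems 3.3 and 3.4), and derives their consequences. Section 4 contains the lattice theory needed for the proofs, and Section 5 the semigroup theory. The two are combined in Section 6, and Section 7 records what remains open.

## 2 Preliminaries

### 2.1 Semigroups and congruences

For an algebra $A$ we write $\operatorname{Con}A$ for its congruence lattice, $\nabla$ for the universal congruence, and $\theta(x,y)$ for the congruence generated by $(x,y)$. The compact elements of $\operatorname{Con}A$ are the finite joins of principal congruences. For any $\sigma\in\operatorname{Con}A$, the lattice $\operatorname{Con}(A/\sigma)$ is isomorphic to the interval $[\sigma,\nabla]$. A binary operation on the set $A$ is *compatible* if it preserves every congruence of $A$.

Let $S$ be a semigroup, and let $S^1$ be $S$ with a new identity adjoined. Ideals are non-empty, and $S$ is *simple* if it has no proper ideal. It is *completely simple* if it is simple and has a minimal idempotent, where $f\le e$ means $f=ef=fe$. It is *group-bound* if each element has a power lying in a subgroup.

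We say that $S$ is *right stable* if, for all $x,y\in S$,
$$S^1xyS^1=S^1xS^1\ \Rightarrow\ xyS^1=xS^1.$$
*Left stable* is dual, and *stable* means both. A semigroup with zero is *nil* if every element has a power equal to zero. The *bicyclic monoid* has monoid presentation $\langle b,c\mid bc=1\rangle$.

We need the following classical results of Andersen and Munn.

**Theorem 2.1** ([1, Theorems 2.54 and 2.55]). *Let $S$ be a simple semigroup.*

(i) *If $S$ has an idempotent and is not completely simple, then it contains a copy of the bicyclic monoid.*

(ii) *$S$ is completely simple if and only if it is group-bound.*

In particular, homomorphic images of completely simple semigroups are completely simple. By the Rees Theorem, a completely simple semigroup that is not a group maps onto a two-element left or right zero semigroup.

### 2.2 Semilattices and free sets

A join semilattice $P$ with least element $0$ is *distributive* if, whenever $c\le a\vee b$, we can write $c=a'\vee b'$ with $a'\le a$ and $b'\le b$. In this case the lattice $\operatorname{Id}P$ of ideals of $P$ is distributive and algebraic. Its compact elements are the principal ideals, which we identify with the elements of $P$.

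The only infinite combinatorics we use is the following.

**Theorem 2.2** (Kuratowski [4]). *Let $|X|\ge\aleph_2$, and let $\Phi$ assign a finite subset of $X$ to each two-element subset of $X$. Then there is a three-element set $U\subseteq X$ such that $u\notin\Phi(U\setminus\{u\})$ for all $u\in U$.*

## 3 The lattices and the statement of the main results

Throughout, $\Omega$ is a fixed set of cardinality $\aleph_2$.

### 3.1 The semilattice $D$

Our first semilattice is a variant of the free distributive extension introduced by Ploščica and Tůma [6] and used in [11, 14]. We describe it by closure rules, which allows short direct proofs of the properties we need.

A *rule* is an expression $u\to v$, where $u$ and $v$ are finite sets of symbols. A set $C$ *obeys* this rule if $u\subseteq C$ implies $v\subseteq C$.

**Definition 3.1 (The semilattice $D$).** We define increasing sets of symbols $\Gamma_n$ and of rules $\mathcal R_n$. The set $\Gamma_0$ consists of a symbol $\top$ and symbols $a_0^\xi,a_1^\xi$ for $\xi\in\Omega$. The set $\mathcal R_0$ consists of the rules
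$$\{a_0^\xi,a_1^\xi\}\to\{\top\}\qquad\text{and}\qquad\{\top\}\to\{a_0^\xi,a_1^\xi\}\qquad(\xi\in\Omega).$$

An *$n$-triple* is a triple $t=(u_0,u_1,w)$ of non-empty finite subsets of $\Gamma_n$ with the following property: every subset of $\Gamma_n$ that obeys $\mathcal R_n$ and contains $u_0\cup u_1$ also contains $w$. We regard $n$ as part of the data of $t$. To form $\Gamma_{n+1}$ and $\mathcal R_{n+1}$ we add, for each $n$-triple $t$, two new symbols $b_0^t,b_1^t$ and the four rules
$$u_0\to\{b_0^t\},\qquad u_1\to\{b_1^t\},\qquad w\to\{b_0^t,b_1^t\},\qquad\{b_0^t,b_1^t\}\to w.$$

Put $\Gamma=\bigcup_n\Gamma_n$. A subset of $\Gamma$ is *closed* if it obeys all the rules, and $\langle u\rangle$ denotes the least closed set containing $u$. We define
$$D=\{\langle u\rangle: u\subseteq\Gamma\text{ finite}\},$$
ordered by inclusion.

Thus $D$ is a join semilattice with least element $0=\langle\varnothing\rangle$. An induction on $n$ shows that $\langle\top\rangle$ contains each $\Gamma_n$, so $D$ has greatest element $1=\Gamma$. Writing $\mathbf a_i^\xi=\langle a_i^\xi\rangle$, we have
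$$\mathbf a_0^\xi\vee\mathbf a_1^\xi=1\qquad\text{for all }\xi\in\Omega.$$
Lemma 4.3 will show that $D$ is distributive and has cardinality $\aleph_2$.

### 3.2 The lattice $\Lambda$

The second semilattice consists of countably many copies of $D$, with the top of each copy serving as the bottom of the next.

**Definition 3.2 (The lattice $\Lambda$).** Let
$$E=\{0\}\cup\big(\mathbb N\times(D\setminus\{0\})\big),$$
where $\mathbb N=\{0,1,2,\dots\}$. We order $E$ by making $0$ the least element, and declaring that $(m,x)\le(k,y)$ if $m<k$, or if $m=k$ and $x\le y$. We put
$$\Lambda=\operatorname{Id}E,\qquad\gamma_0=0,\qquad\gamma_{m+1}=(m,1)\quad(m\in\mathbb N).$$

Each interval $[\gamma_m,\gamma_{m+1}]$ of $E$ is isomorphic to $D$.

### 3.3 The main results

**Theorem 3.3.** *The lattice $\Lambda$ is distributive and algebraic, and has $\aleph_2$ compact elements. If $S$ is a semigroup with $\operatorname{Con}S\cong\Lambda$, then:*

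(i) *$S$ is simple;*

(ii) *no non-trivial homomorphic image of $S$ is completely simple;*

(iii) *some non-trivial homomorphic image of $S$ has an idempotent, and every such image contains a copy of the bicyclic monoid.*

The second theorem concerns the lattice $\operatorname{Id}D$, whose top element is compact. It applies to algebras of any signature.

**Theorem 3.4.** *If $A$ is an algebra with $\operatorname{Con}A\cong\operatorname{Id}D$, then every compatible associative operation on $A$ that has a zero is nil. Moreover, $\operatorname{Id}D$ is not the congruence lattice of any semigroup with zero, or of any semiring with an identity and an absorbing zero.*

By Lampe's theorem [5], $\operatorname{Id}D$ is the congruence lattice of an algebra with one binary operation.

**Outline of proof.** In Section 4 we show that closed sets which agree on their overlaps can be glued together. In Section 5 we use this to study semigroups carrying a suitable $D$-valued distance: such a semigroup is nil if it has a zero, and trivial if it is a group. Section 6 applies these two facts to quotients of $S$.

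Before giving the proofs, we derive the consequences announced in the introduction.

**Corollary 3.5.** *The lattice $\Lambda$ is not isomorphic to $\operatorname{Con}S$ if the semigroup $S$ satisfies any one of the following:*

(a) *$S$ has a zero;*

(b) *$S$ has a minimal left ideal or a minimal right ideal;*

(c) *$S$ is left stable or right stable;*

(d) *$S$ is group-bound;*

(e) *$S$ satisfies a semigroup identity that fails in the bicyclic monoid.*

**Proof.** Suppose $\operatorname{Con}S\cong\Lambda$. Then $S$ is non-trivial and simple, which excludes (a). Theorems 2.1(ii) and 3.3(ii) exclude (d), and Theorem 3.3(iii) excludes (e).

For (b), suppose by symmetry that $S$ has a minimal right ideal. Let $T$ be a non-trivial image of $S$ containing an idempotent. The image $R$ of the minimal right ideal is a minimal right ideal of $T$, and so is $tR$ for each $t\in T$. Since $T$ is simple we have $T=TR$, so every principal right ideal of $T$ is minimal. If $f\le e$ are idempotents of $T$, it follows that $fT^1=eT^1$, and hence $e=fe=f$. Thus $T$ is completely simple, contrary to Theorem 3.3(ii).

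Finally, in a simple right stable semigroup we have $xyS^1=xS^1$ for all $x,y$, so $xS^1$ is a minimal right ideal. Together with its dual, this reduces (c) to (b). ∎

**Corollary 3.6.** *Let $\mathcal K$ be the class of locally finite, periodic, group-bound or stable semigroups. The least number of compact elements in a distributive algebraic lattice that is not the congruence lattice of a member of $\mathcal K$ is exactly $\aleph_2$.*

**Proof.** Locally finite semigroups are periodic, and periodic semigroups are group-bound, so Corollary 3.5 gives the upper bound. By [12, Theorem 5.3], every distributive algebraic lattice with at most $\aleph_1$ compact elements is the normal subgroup lattice of a locally finite group. Such a group belongs to each of the four classes, and its semigroup congruences are its group congruences. ∎

## 4 Closed sets

### 4.1 Supports and basic closed sets

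Each symbol has a finite *support* in $\Omega$. The support of $\top$ is empty, and that of $a_i^\xi$ is $\{\xi\}$. For $t=(u_0,u_1,w)$, the support of $b_i^t$ is the union of the supports of all symbols in $u_0\cup u_1\cup w$.

For $X\subseteq\Omega$, let $\Gamma(X)$ be the set of symbols whose support is contained in $X$, and put
$$D(X)=\{\langle u\rangle:u\subseteq\Gamma(X)\text{ finite}\}.$$
This is a subsemilattice of $D$, and every element of $D$ belongs to $D(X)$ for some finite $X$. We call $C\cap\Gamma(X)$ the *trace* of $C$ on $X$. Whether an element of $D(X)$ is contained in a closed set $C$ depends only on this trace.

We say that $C\subseteq\Gamma$ is *minimal at* the triple $t=(u_0,u_1,w)$ if
$$b_i^t\in C\quad\Longleftrightarrow\quad u_i\subseteq C\ \text{ or }\ w\subseteq C\qquad(i=0,1).$$

**Lemma 4.1.** *Suppose $C\subseteq\Gamma$ obeys $\mathcal R_0$. Suppose also that, for each triple $t$, either $C$ obeys the four rules of $t$ or $C$ is minimal at $t$. Then $C$ is closed.*

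**Proof.** Assume inductively that $C$ obeys $\mathcal R_n$, and let $t=(u_0,u_1,w)$ be an $n$-triple at which $C$ is minimal. The first three rules of $t$ are clearly obeyed. If $b_0^t,b_1^t\in C$, then $w\subseteq C$ or $u_0\cup u_1\subseteq C$. In the second case we again have $w\subseteq C$, by the definition of an $n$-triple applied to $C\cap\Gamma_n$. So $C$ obeys $\mathcal R_{n+1}$. ∎

Let $s$ be a partial function from $\Omega$ to $\{0,1\}$. By recursion on $n$, there is a unique set $K_s\subseteq\Gamma$ that is minimal at every triple and satisfies
$$K_s\cap\Gamma_0=\{a^\xi_{s(\xi)}:\xi\in\operatorname{dom}s\}.$$

**Lemma 4.2.** *Let $s$ be as above, and let $X\subseteq\Omega$.*

(i) *$K_s$ is the closed set generated by $\{a^\xi_{s(\xi)}:\xi\in\operatorname{dom}s\}$, and $\top\notin K_s$.*

(ii) *$K_s$ and $K_{s|X}$ have the same trace on $X$.*

(iii) *If $X\cap\operatorname{dom}s=\varnothing$, then $K_s$ has empty trace on $X$. In particular, the only element of $D(X)$ contained in $K_s$ is $0=\varnothing$.*

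**Proof.** The set $K_s$ obeys $\mathcal R_0$, so it is closed by Lemma 4.1. Induction on $n$ shows that any closed set containing $K_s\cap\Gamma_0$ contains $K_s\cap\Gamma_n$. This proves (i).

If $b_i^t\in\Gamma(X)$, then all symbols occurring in $t$ lie in $\Gamma(X)$. So (ii) also follows by induction on $n$.

The entries of a triple are non-empty, so $K_\varnothing=\varnothing$. Now (iii) follows from (ii). ∎

**Lemma 4.3.** *The semilattices $D$ and $E$ are distributive and have cardinality $\aleph_2$. In each of them, every non-zero element is the join of two strictly smaller elements.*

**Proof.** We have $|\Gamma|=\aleph_2$, and the elements $\mathbf a_0^\xi$ are distinct by Lemma 4.2(i). This gives the cardinalities.

Suppose $\langle w\rangle\le\langle u_0\rangle\vee\langle u_1\rangle$ in $D$. The required decomposition is trivial if one of the three finite sets is empty, so assume otherwise. Only finitely many rules are needed to derive $w$ from $u_0\cup u_1$, so $t=(u_0,u_1,w)$ is an $n$-triple for some $n$. Then
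$$\langle w\rangle=\langle b_0^t\rangle\vee\langle b_1^t\rangle\qquad\text{and}\qquad\langle b_i^t\rangle\le\langle u_i\rangle\quad(i=0,1).$$
Hence $D$ is distributive. If $c\le a\vee b$ in $E$, then either $c\le a$, or $c\le b$, or all three elements lie in one of the copies $[\gamma_m,\gamma_{m+1}]$ of $D$. So $E$ is distributive as well.

Now let $0\ne c\in D$, and choose $\xi$ with $c\in D(\Omega\setminus\{\xi\})$. Since $c\le\mathbf a_0^\xi\vee\mathbf a_1^\xi$, we can write $c=c_0\vee c_1$ with $c_i\le\mathbf a_i^\xi$. By Lemma 4.2(iii), neither $c_i$ equals $c$. The assertion for $E$ follows by working in the appropriate copy of $D$. ∎

### 4.2 Gluing

**Lemma 4.4.** *Let $X_1,X_2,X_3\subseteq\Omega$, and let $C_1,C_2,C_3$ be closed sets not containing $\top$. Suppose $C_j$ and $C_k$ have the same trace on $X_j\cap X_k$, for all $j,k$. Then there is a closed set $C$ that has the same trace as $C_j$ on $X_j$, for each $j$.*

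**Proof.** Call a symbol *covered* if it belongs to some $\Gamma(X_j)$. We put such a symbol in $C$ precisely when it belongs to $C_j$. By hypothesis, this does not depend on the choice of $j$. We leave every uncovered symbol of $\Gamma_0$ out of $C$.

The symbols $b_0^t$ and $b_1^t$ have the same support, so they are both covered or both uncovered. In the uncovered case we decide their membership, by recursion on $n$, so that $C$ is minimal at $t$. The resulting set $C$ has the required traces.

We have $\top\notin C$. If $a_0^\xi$ and $a_1^\xi$ both belonged to $C$, then they would both belong to some $C_j$, giving $\top\in C_j$. So $C$ obeys $\mathcal R_0$. If $b_0^t\in\Gamma(X_j)$, then the four rules of $t$ involve only symbols of $\Gamma(X_j)$, and $C$ obeys them because $C_j$ does. At every other triple $C$ is minimal, so Lemma 4.1 applies. ∎

### 4.3 Two consequences

The first consequence is a version of Wehrung's Evaporation Lemma [14, Lemma 4.4], with finite sets in place of two of the indices.

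**Lemma 4.5.** *Let $A$, $B$ and $\{\zeta\}$ be pairwise disjoint finite subsets of $\Omega$, and let $i\in\{0,1\}$. Suppose*
$$x\in D(\Omega\setminus B),\qquad y\in D(\Omega\setminus A),\qquad z\in D(\Omega\setminus\{\zeta\})$$
*satisfy $z\le x\vee y$, and*
$$x\le\mathbf a_0^\zeta,\qquad x\le\bigvee_{\alpha\in A}\mathbf a_i^\alpha,\qquad y\le\mathbf a_1^\zeta,\qquad y\le\bigvee_{\beta\in B}\mathbf a_i^\beta.$$
*Then $z=0$.*

**Proof.** Take
$$(X_1,C_1)=(\Omega\setminus B,\ x),\qquad(X_2,C_2)=(\Omega\setminus A,\ y),\qquad(X_3,C_3)=(\Omega\setminus\{\zeta\},\ \varnothing).$$
By Lemma 4.2, none of the $C_j$ contains $\top$. By part (iii) of that lemma, $x$ has empty trace on any set that avoids $A$ or avoids $\zeta$. Similarly, $y$ has empty trace on any set that avoids $B$ or avoids $\zeta$. So all the relevant traces on the three pairwise intersections are empty.

Let $C$ be given by Lemma 4.4. Since $x\in D(X_1)$ and $y\in D(X_2)$, the set $C$ contains $x$ and $y$, and hence $z$. But $C$ has empty trace on $X_3$, and $z\in D(X_3)$. Thus $z=0$. ∎

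The second consequence will be used for groups.

**Lemma 4.6.** *Let $\alpha,\beta,\zeta\in\Omega$ be distinct. Suppose*
$$x\in D(\Omega\setminus\{\beta\}),\qquad y\in D(\Omega\setminus\{\alpha\}),\qquad z\in D(\Omega\setminus\{\zeta\})$$
*satisfy $z\le x\vee y$, and*
$$x\le\mathbf a_i^\alpha\vee\mathbf a_i^\zeta,\qquad y\le\mathbf a_i^\beta\vee\mathbf a_i^\zeta\qquad\text{for both }i=0,1.$$
*Then $z\le\mathbf a_0^\alpha\vee\mathbf a_1^\beta$.*

**Proof.** Intersections of closed sets are closed, so we may take
$$\begin{aligned}
X_1&=\Omega\setminus\{\beta\},& C_1&=(\mathbf a_0^\alpha\vee\mathbf a_0^\zeta)\cap(\mathbf a_1^\alpha\vee\mathbf a_1^\zeta),\\
X_2&=\Omega\setminus\{\alpha\},& C_2&=(\mathbf a_0^\beta\vee\mathbf a_0^\zeta)\cap(\mathbf a_1^\beta\vee\mathbf a_1^\zeta),\\
X_3&=\Omega\setminus\{\zeta\},& C_3&=(\mathbf a_0^\alpha\vee\mathbf a_1^\beta)\cap(\mathbf a_1^\alpha\vee\mathbf a_0^\beta).
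\end{aligned}$$
None of the $C_j$ contains $\top$. For $j\ne k$, the set $X_j\cap X_k$ contains exactly one of $\alpha,\beta,\zeta$, say $\xi$. By Lemma 4.2(ii), both $C_j$ and $C_k$ have the same trace on this set as $\mathbf a_0^\xi\cap\mathbf a_1^\xi$.

The closed set $C$ given by Lemma 4.4 contains $x$ and $y$, and hence $z$. Since $z\in D(X_3)$, it follows that $z\subseteq C_3$. ∎

## 5 Semigroups with a $D$-distance

### 5.1 Distances from congruences

The following notion is adapted from the V-distances of [12].

**Definition 5.1 ($D$-distance).** A *$D$-distance* on a semigroup $S$ is a map $d:S\times S\to D$ such that, for all $x,y,z\in S$:

**(D1)** $d(x,y)=d(y,x)$, and $d(x,y)=0$ if and only if $x=y$;

**(D2)** $d(x,z)\le d(x,y)\vee d(y,z)$;

**(D3)** $d(zx,zy)\le d(x,y)$ and $d(xz,yz)\le d(x,y)$;

**(D4)** for each $\xi\in\Omega$ there is a sequence $x=z_0,z_1,\dots,z_n=y$ in $S$ with $d(z_l,z_{l+1})\le\mathbf a^\xi_{l\bmod2}$ for all $l<n$.

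We call a sequence as in (D4) a *$\xi$-chain* from $x$ to $y$. Consecutive terms may be equal.

**Lemma 5.2.** *Let $A$ be an algebra with a compatible associative multiplication, and let $e\in A$ be an idempotent for it. Let $\gamma$ be a compact congruence such that the compact congruences contained in $\gamma$ form a semilattice isomorphic to $D$. Then the $\gamma$-class of $e$ is a subsemigroup that has a $D$-distance.*

**Proof.** The class is a subsemigroup because $e$ is idempotent. Identify the given semilattice with $D$, and put $d(x,y)=\theta(x,y)$. Then (D1)–(D3) are immediate. For each $\xi$, the congruence $\gamma=\mathbf a_0^\xi\vee\mathbf a_1^\xi$ is the transitive closure of $\mathbf a_0^\xi\cup\mathbf a_1^\xi$. This gives (D4), and the chains stay within the $\gamma$-class. ∎

### 5.2 Semigroups with zero

The next proposition is the main step. The doubling of the number of indices in its proof is modelled on the descent argument of [14]. The use of blocks of indices to reach the bound $\aleph_2$ follows the idea of the free trees of [11].

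**Proposition 5.3.** *A semigroup with zero that has a $D$-distance is nil.*

**Proof.** Let $d$ be a $D$-distance on $S$, write $o$ for the zero of $S$, and fix $e\in S$. For each $\xi\in\Omega$ choose a $\xi$-chain from $o$ to $e$. There are only countably many possible lengths. So there are $n\in\mathbb N$ and a set $\Omega'\subseteq\Omega$ of cardinality $\aleph_2$ such that the chosen chain for each $\xi\in\Omega'$ has the form
$$o=z_0^\xi,\ z_1^\xi,\ \dots,\ z_n^\xi=e.$$
For $0\le l\le n$ and a non-empty tuple $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_r)$ from $\Omega'$, put
$$w_l(\boldsymbol\alpha)=z_l^{\alpha_1}\,e\,z_l^{\alpha_2}\,e\cdots e\,z_l^{\alpha_r}.$$

**Claim.** *For each $0\le k\le n$, every subset $X\subseteq\Omega'$ of cardinality $\aleph_2$ contains a tuple $\boldsymbol\alpha$ of $2^k$ distinct elements with $w_k(\boldsymbol\alpha)=o$.*

The case $k=n$ says that $e^{2^{n+1}-1}=o$, so it suffices to prove the claim. We do so by induction on $k$. The case $k=0$ is clear. Suppose the claim holds for some $k<n$, and fix $X$.

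**Step 1: Disjoint blocks.** By transfinite recursion we choose, for each $\tau<\omega_2$, the following data:

- a tuple $\boldsymbol\alpha_\tau$ of $2^k$ distinct elements of $X$ with $w_k(\boldsymbol\alpha_\tau)=o$, whose set of entries we denote by $A_\tau$;
- an element $\zeta_\tau\in X\setminus A_\tau$.

We can arrange that the finite sets $U_\tau=A_\tau\cup\{\zeta_\tau\}$ are pairwise disjoint. Indeed, at each stage at most $\aleph_1$ elements have been used, so the inductive hypothesis applies to the rest of $X$.

Put $p_\tau=w_{k+1}(\boldsymbol\alpha_\tau)$ and $i=k\bmod2$. We pass from $w_{k+1}(\boldsymbol\alpha_\tau)$ to $w_k(\boldsymbol\alpha_\tau)=o$ by changing one factor at a time. By (D2) and (D3), this gives
$$d(p_\tau,o)\le\bigvee_{\alpha\in A_\tau}\mathbf a_i^\alpha.$$

**Step 2: A free triple of blocks.** For each two-element set $P\subseteq\omega_2$, choose a finite set $F_P\subseteq\Omega$ such that $D(F_P)$ contains the finitely many elements
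$$d(o,\ p_\sigma e\,p_\tau),\qquad d\big(p_\sigma z_l^{\zeta_\tau},\ p_\sigma z_{l+1}^{\zeta_\tau}\big),\qquad d\big(z_l^{\zeta_\tau}p_\sigma,\ z_{l+1}^{\zeta_\tau}p_\sigma\big)\qquad(\sigma,\tau\in P,\ l<n).$$
Since the blocks are disjoint, the set $\Phi(P)=\{\rho<\omega_2:U_\rho\cap F_P\ne\varnothing\}$ is finite. Theorem 2.2 therefore gives distinct $\sigma,\tau,\rho<\omega_2$ with
$$U_\tau\cap F_{\{\sigma,\rho\}}=U_\sigma\cap F_{\{\tau,\rho\}}=U_\rho\cap F_{\{\sigma,\tau\}}=\varnothing.$$

**Step 3: Comparing products.** Write $p=p_\sigma$, $q=p_\tau$, $\zeta=\zeta_\rho$ and $z_l=z_l^\zeta$. Define
$$x=\bigvee_{\substack{l<n\\ l\text{ even}}}d(pz_l,\,pz_{l+1}),\qquad y=\bigvee_{\substack{l<n\\ l\text{ odd}}}d(z_lq,\,z_{l+1}q),\qquad z=d(o,\,peq).$$
We check the hypotheses of Lemma 4.5, with $A=A_\sigma$ and $B=A_\tau$.

By Step 2 we have
$$x\in D(\Omega\setminus A_\tau),\qquad y\in D(\Omega\setminus A_\sigma),\qquad z\in D(\Omega\setminus\{\zeta\}).$$
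Since the $z_l$ form a $\zeta$-chain, (D3) gives $x\le\mathbf a_0^\zeta$ and $y\le\mathbf a_1^\zeta$.

Since $o$ is a zero, $d(pz_l,o)=d(pz_l,oz_l)\le d(p,o)$ for every $l$. Hence $x\le d(p,o)$ by (D2), and dually $y\le d(q,o)$. By Step 1,
$$x\le\bigvee_{\alpha\in A_\sigma}\mathbf a_i^\alpha\qquad\text{and}\qquad y\le\bigvee_{\beta\in A_\tau}\mathbf a_i^\beta.$$

Finally, consider the sequence
$$o=pz_0q,\ \ pz_1q,\ \ \dots,\ \ pz_nq=peq.$$
For even $l$, writing $pz_lq=(pz_l)q$ shows that $d(pz_lq,pz_{l+1}q)\le x$. For odd $l$, writing $pz_lq=p(z_lq)$ shows that this distance is at most $y$. So $z\le x\vee y$.

Lemma 4.5 now gives $z=0$, which means that $peq=o$. But $peq=w_{k+1}(\boldsymbol\alpha)$, where $\boldsymbol\alpha$ is the concatenation of $\boldsymbol\alpha_\sigma$ and $\boldsymbol\alpha_\tau$. This tuple consists of $2^{k+1}$ distinct elements of $X$, so the induction is complete. ∎

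We also need an elementary fact about nil semigroups. It is closely related to the description by Popovich and Jones of the nil semigroups with distributive congruence lattice [9].

**Lemma 5.4.** *If $t$ is a non-zero element of a nil semigroup $S$ with zero $o$, then $\theta(t,o)$ is not the join of two strictly smaller congruences.*

**Proof.** The congruence $\theta(t,o)$ is the Rees congruence of the ideal $S^1tS^1$. Suppose it equals $\sigma_0\vee\sigma_1$. Then $(t,s)\in\sigma_j$ for some $j$ and some $s\ne t$. Since $\sigma_j\subseteq\theta(t,o)$, we have $s=utv$ with $u,v\in S^1$ not both equal to $1$.

Iterating gives $(t,u^ktv^k)\in\sigma_j$ for all $k\ge1$. As $S$ is nil, $u^ktv^k=o$ for large $k$. Hence $\sigma_j=\theta(t,o)$. ∎

### 5.3 Groups

The next argument follows that of [12] for permuting congruences. We include it because [12] works with a different semilattice.

**Proposition 5.5.** *A group that has a $D$-distance is trivial.*

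**Proof.** Let $d$ be a $D$-distance on a group $G$ with identity $e$, and let $g\in G$. Fix $\xi\in\Omega$. By (D1)–(D3), the sets
$$N_i=\{h\in G:d(e,h)\le\mathbf a_i^\xi\}\qquad(i=0,1)$$
are normal subgroups. For a $\xi$-chain $z_0,\dots,z_n$ from $e$ to $g$, we have $z_l^{-1}z_{l+1}\in N_{l\bmod2}$, and so $g\in N_0N_1$. Thus there is $p_\xi\in G$ with
$$d(e,p_\xi)\le\mathbf a_0^\xi\qquad\text{and}\qquad d(p_\xi,g)\le\mathbf a_1^\xi.$$
By (D2), it follows that $d(p_\xi,p_\eta)\le\mathbf a_i^\xi\vee\mathbf a_i^\eta$ for all $\xi,\eta\in\Omega$ and both $i=0,1$.

Choose a finite set $F$ with $d(e,g)\in D(F)$. Each $d(p_\xi,p_\eta)$ also lies in $D(X)$ for some finite $X$. So Theorem 2.2 gives distinct $\alpha,\beta,\zeta\in\Omega\setminus F$ such that
$$d(p_\alpha,p_\zeta)\in D(\Omega\setminus\{\beta\}),\qquad d(p_\beta,p_\zeta)\in D(\Omega\setminus\{\alpha\}),\qquad d(p_\alpha,p_\beta)\in D(\Omega\setminus\{\zeta\}).$$
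Lemma 4.6 applies to these three elements, and gives $d(p_\alpha,p_\beta)\le\mathbf a_0^\alpha\vee\mathbf a_1^\beta$. Therefore
$$d(e,g)\le d(e,p_\alpha)\vee d(p_\alpha,p_\beta)\vee d(p_\beta,g)\le\mathbf a_0^\alpha\vee\mathbf a_1^\beta.$$
Since $\alpha,\beta\notin F$, Lemma 4.2(iii) gives $d(e,g)=0$. Hence $g=e$. ∎

## 6 Proofs of the main results

We begin with the lattice $\operatorname{Id}D$.

**Proof of Theorem 3.4.** Suppose $\operatorname{Con}A\cong\operatorname{Id}D$, and consider a compatible associative operation on $A$ with a zero. Lemma 5.2, with $\gamma=\nabla$, gives a $D$-distance on all of $A$. So the operation is nil by Proposition 5.3.

Since $D$ is non-trivial, so is $A$. A non-trivial nil semigroup has no identity, which proves the assertion about semirings.

If $A$ is itself a semigroup with zero $o$, choose $t\ne o$. Then $\theta(t,o)$ is a non-zero compact congruence. By Lemma 4.3 it is the join of two strictly smaller congruences, and this contradicts Lemma 5.4. ∎

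We now turn to $\Lambda$. Whenever $\operatorname{Con}S\cong\Lambda$, we identify the two lattices, so that the $\gamma_m$ are congruences of $S$.

**Lemma 6.1.** *Suppose $S$ is a semigroup with $\operatorname{Con}S=\Lambda$.*

(i) *Every congruence other than $\nabla$ is contained in some $\gamma_m$. In particular, $\Lambda$ has no coatoms, and $\nabla$ is not compact.*

(ii) *For each $m$ we have $\operatorname{Con}(S/\gamma_m)\cong\Lambda$, and the compact congruences of $S/\gamma_m$ contained in $\gamma_{m+1}/\gamma_m$ form a copy of $D$.*

(iii) *Every non-trivial homomorphic image of $S$ has a homomorphic image whose congruence lattice is isomorphic to $\Lambda$.*

**Proof.** An ideal of $E$ that is not bounded by any $\gamma_m$ contains elements $(m,x)$ with $m$ arbitrarily large, and so equals $E$. Since $\gamma_0<\gamma_1<\cdots$, this proves (i).

The ideals of $E$ containing $\gamma_m$ correspond to the ideals of $\{x\in E:x\ge\gamma_m\}$. Shifting the first coordinate identifies this semilattice with $E$, and identifies $\gamma_{m+1}$ with $\gamma_1$. This proves (ii), and (iii) follows from (i) and (ii). ∎

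**Lemma 6.2.** *No semigroup with zero has congruence lattice isomorphic to $\Lambda$.*

**Proof.** Suppose $\operatorname{Con}S=\Lambda$, and that $S$ has a zero $o$. We show by induction on $m$ that every element $t$ with $(t,o)\in\gamma_m$ is nilpotent. This is clear for $m=0$.

Let $(t,o)\in\gamma_{m+1}$. By Lemmas 6.1(ii) and 5.2, the $(\gamma_{m+1}/\gamma_m)$-class of the zero of $S/\gamma_m$ has a $D$-distance. This class is therefore nil, by Proposition 5.3. So $(t^k,o)\in\gamma_m$ for some $k\ge1$. By induction $t^k$ is nilpotent, and hence so is $t$.

Every principal congruence is contained in some $\gamma_m$, so $S$ is nil. Since $S$ is non-trivial, we can choose $t\ne o$. Lemmas 4.3 and 5.4 then make contradictory assertions about the non-zero element $\theta(t,o)$ of $E$. ∎

**Lemma 6.3.** *No completely simple semigroup has congruence lattice isomorphic to $\Lambda$.*

**Proof.** Suppose $S$ is completely simple and $\operatorname{Con}S=\Lambda$. As $\Lambda$ has no coatoms, $S$ has no two-element homomorphic image. So $S$ is a group. The $\gamma_1$-class of the identity is a non-trivial subgroup, since $\gamma_1\ne0$. It has a $D$-distance by Lemma 5.2, contrary to Proposition 5.5. ∎

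**Proof of Theorem 3.3.** The assertions about $\Lambda$ itself follow from Lemma 4.3. Now suppose $\operatorname{Con}S\cong\Lambda$.

(i) If $I$ were a proper ideal of $S$, then the Rees quotient $S/I$ would be a non-trivial semigroup with zero. By Lemma 6.1(iii), it would have an image with congruence lattice isomorphic to $\Lambda$. That image also has a zero, which contradicts Lemma 6.2.

(ii) Homomorphic images of completely simple semigroups are completely simple. So this follows in the same way from Lemmas 6.1(iii) and 6.3.

(iii) Let $a\in S$. The congruence $\theta(a,a^2)$ is compact, so it is not $\nabla$. The corresponding quotient is therefore non-trivial, and it contains an idempotent. Any non-trivial image with an idempotent is simple by (i), and is not completely simple by (ii). It contains the bicyclic monoid by Theorem 2.1(i). ∎

## 7 Concluding remarks

Proposition 5.3 also recovers the negative solution of Dilworth's problem with $\aleph_2$ compact elements [11, 14]. Suppose a lattice $K$ had congruence lattice $\operatorname{Id}D$, and choose $u<v$ in $K$. The interval $[u,v]$ is a semigroup under join, with zero $v$. The principal congruences of $K$ give a $D$-distance on it, since chains can be moved into the interval by $z\mapsto(z\vee u)\wedge v$. But $u$ is a non-zero idempotent of this semigroup, a contradiction.

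Our methods stop at simple semigroups that have an image containing the bicyclic monoid. The proof of Proposition 5.3 needs an element that absorbs all of the chosen chains, and such a semigroup need not have one. In particular, we do not know whether every distributive algebraic lattice is the congruence lattice of a semigroup, or even of an inverse semigroup. We also do not know whether the bound $\aleph_2$ is optimal for semigroups with zero, as it is for the classes in Corollary 3.6.
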